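\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\chr}{char}

\title[A short proof of R\k{a}czka's continuity theorem]{A short proof of R\k{a}czka's continuity theorem for nonarchimedean differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative noetherian Banach algebra over a nonarchimedean field of characteristic zero. R\k{a}czka determined which pairs of finitely generated $A$-modules admit a discontinuous differential operator. We give a short proof of his theorem from textbook facts. Automatic continuity, in any characteristic, follows from Krull's intersection theorem and a gliding hump along the powers of one maximal ideal. Discontinuous operators come from one application of Baire's theorem.
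\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $K$ is a field, complete for a non-trivial nonarchimedean absolute value, and $A$ is a commutative noetherian Banach $K$-algebra. Finitely generated $A$-modules carry a canonical Banach topology, for which all $A$-linear maps are continuous. F.~R\k{a}czka asked when the same is true of all $K$-linear differential operators, and he answered the question as follows.

\begin{thm}[{\cite[Theorem 1.2]{Raczka}}]\label{Main1}
Consider the conditions:
\begin{enumerate}
\item All $K$-linear differential operators between finitely generated $A$-modules are continuous.
\item Every maximal ideal $\mm\subset A$ satisfies $[A/\mm:K]<\infty$.
\end{enumerate}
Then (2) implies (1). If $\chr K=0$, the two conditions are equivalent.
\end{thm}

\noindent
He deduced this from a sharper result about a fixed pair of modules.

\begin{thm}[{\cite[Theorem 1.3]{Raczka}}]\label{Main2}
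For finitely generated $A$-modules $M$ and $N$, consider the conditions:
\begin{enumerate}
\item Some $K$-linear differential operator $P:M\to N$ is discontinuous.
\item Some maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$ satisfies $[A/\mm:K]=\infty$.
\end{enumerate}
Then (1) implies (2). If $\chr K=0$, the two conditions are equivalent.
\end{thm}

\noindent
The first assertion of Theorem \ref{Main1} is immediate from Theorem \ref{Main2}, and the second follows on taking $M=N=A/\mm$.
\medskip

Our purpose is to give a simpler proof of Theorem \ref{Main2}. For (1)$\implies$(2), the closed graph theorem provides an element $y\neq0$ of $N$ that witnesses the discontinuity of an operator of least order. We show that \emph{any} maximal ideal containing $\Ann_A(y)$ satisfies (2). For (2)$\implies$(1), we show that a residue field of infinite degree has infinite \emph{transcendence} degree. It therefore contains an algebraically independent sequence tending to $0$, and some derivation sends every term of this sequence to $1$.

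The two implications are Propositions \ref{Criterion} and \ref{Construction}. They rest on three short lemmas (\ref{Adic}, \ref{Hump} and \ref{Baire}), all proved in full. No result of \cite{Raczka} or of automatic continuity theory is assumed.

\section{Earlier work on automatic continuity}

The only earlier proof of Theorem \ref{Main2} known to us is the one in \cite{Raczka}. There, (1)$\implies$(2) starts from the stability theorem for separating spaces of N.~P.~Jewell and A.~M.~Sinclair \cite{JS}, which is carried over from the complex case. R\k{a}czka develops the properties of a left and a right continuity ideal, selects an operator whose continuity ideal is as large as possible, and shows that this ideal is first prime and then maximal. For (2)$\implies$(1) he treats algebraic extensions by means of the spectral radius and a Krasner-type argument. He then distinguishes whether the algebraic closure of $K$ in $A/\mm$ is complete, and if it is, he uses the transcendence of $\exp(x)$ over $K(x)$.

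None of these steps is needed below. We do keep two ideas from \cite{Raczka}: choosing a discontinuous operator of least order, and building an operator $M\to N$ from a derivation of $A/\mm$.
\medskip

Our tools are classical. The closed graph theorem, combined with Krull's theorem and finite-dimensional quotients, is the standard way to prove that homomorphisms of affinoid algebras are continuous \cite[Sections 3.7.5 and 6.1.3]{BGR}. The continuity of their derivations is also well known; see \cite[Lemma 3.1]{ABB}. Lemma \ref{Hump} is a version of the uniform boundedness theorem of V.~Pt\'ak \cite{Ptak}, with the usual gliding hump proof; see \cite{Swartz} for its history. The Jewell--Sinclair theorem rests on a construction of the same kind.

The proof of Lemma \ref{Baire} is modelled on I.~Kaplansky's use of Baire's theorem to bound degrees of algebraicity \cite{Kaplansky}, which V.~M\"uller \cite{Muller} extended to polynomial identities. For multiplicative norms there are related results on algebraic extensions in \cite[Section 3.4.3]{BGR}, and on infinite transcendence degree in the work of A.~Blaszczok and F.-V.~Kuhlmann \cite{BK}, who refine a method of MacLane and Schilling.

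\section{Algebraic preliminaries}\label{Algebra}

Let $\mm\subset A$ be a maximal ideal and let $M,N$ be finitely generated $A$-modules. By Nakayama's lemma, $\mm\in\Supp(M)$ if and only if $M\neq\mm M$, that is, if and only if $M$ surjects onto $A/\mm$. By definition, $\mm\in\Ass_A(N)$ if and only if $\mm$ is the annihilator of an element of $N$, that is, if and only if $A/\mm$ embeds in $N$.

Besides the primitive element theorem, we use two standard results. The first is Krull's intersection theorem.

\begin{prop}[{\cite[Theorem 8.9]{Matsumura}}]\label{Krull}
Some $s\in1+\mm$ annihilates $\bigcap_{n\geq0}\mm^nN$.
\end{prop}

\begin{prop}[{\cite[Chapter VIII, \S5]{Lang}}]\label{Derivations}
Let $K\subset L$ be fields of characteristic zero and let $S\subset L$ be algebraically independent over $K$. Every map $S\to L$ extends to a $K$-linear derivation $L\to L$.
\end{prop}

\section{Topological preliminaries}

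Banach spaces, algebras and modules are as in \cite{BGR}, and all norms are written $|\ |$. Algebra norms need only be submultiplicative. Besides Baire's theorem, we use the following facts.

\begin{prop}\label{Standard}\leavevmode
\begin{enumerate}
\item Every submodule of a finitely generated $A$-module is closed for the canonical topology \cite[Sections 3.7.2 and 3.7.3]{BGR}.
\item (Closed graph theorem.) If a linear map $T:V\to W$ of $K$-Banach spaces is discontinuous, there is a sequence $x_i\to0$ in $V$ such that $T(x_i)$ converges to a nonzero limit \cite[Proposition 8.5]{Schneider}.
\item All norms on a finite-dimensional $K$-vector space are equivalent \cite[Theorem 1.3.6]{Kedlaya}.
\end{enumerate}
\end{prop}

\noindent
By (1), the quotient norm makes each $N/\mm^nN$ a Banach space and $A/\mm$ a Banach $K$-algebra. By (3), a linear map of normed spaces is continuous if it vanishes on a closed subspace of finite codimension.

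It also follows from (3) that \emph{linear independence is an open condition}. Indeed, if $v_1,\dots,v_\ell$ are independent vectors of a normed space, there is $\varepsilon>0$ with $|\sum c_iv_i|\geq\varepsilon\max|c_i|$ for all $c_i\in K$. By the triangle inequality, any $w_1,\dots,w_\ell$ with $\sum|w_i-v_i|<\varepsilon$ are then independent too.

\section{Differential preliminaries}

For a $K$-linear map $P:M\to N$ of $A$-modules and $a\in A$, put $[P,a](x)=P(ax)-aP(x)$. The \emph{differential operators of order $\leq0$} are the $A$-linear maps. For $d\geq1$, the map $P$ is a \emph{differential operator of order $\leq d$} if every $[P,a]$ is one of order $\leq d-1$. We recall the well-known adic continuity of such maps.

\begin{lem}\label{Adic}
If $P:M\to N$ has order $\leq d$ and $I\subset A$ is an ideal, then $P(I^{n+d}M)\subset I^nN$ for all $n\geq0$.
\end{lem}

\begin{proof}
We use induction on $n+d$. The cases $n=0$ and $d=0$ are clear. Otherwise, for $a\in I$ and $x\in I^{n+d-1}M$ the inductive hypothesis gives $P(x)\in I^{n-1}N$ and $[P,a](x)\in I^nN$. Hence $P(ax)=aP(x)+[P,a](x)\in I^nN$.
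\end{proof}

\section{A gliding hump from classical functional analysis}

The next lemma will be applied to the two filtrations in Lemma \ref{Adic}.

\begin{lem}\label{Hump}
Let $T:V\to W$ be a linear map of $K$-Banach spaces. Let $V_0\supset V_1\supset\cdots$ be closed subspaces of $V$, and let $W_0,W_1,\dots$ be closed subspaces of $W$ with $T(V_n)\subset W_n$. Then there is an index $k$ such that all the induced maps $T_n:V\to W/W_n$ have continuous restriction to $V_k$.
\end{lem}

\begin{proof}
Suppose not. Starting from $n_0=0$, choose $n_1,n_2,\dots$ so that $T_{n_i}$ is discontinuous on $V_{n_{i-1}}$. Since $T_n$ vanishes on $V_n$, we have $n_i>n_{i-1}$. As $K$ is non-trivially valued, a discontinuous linear map is unbounded on every ball about $0$. We may therefore choose successively $v_i\in V_{n_{i-1}}$ with
\[
|v_i|\leq2^{-i},\qquad |T_{n_i}(v_1+\dots+v_i)|\geq i.
\]
Let $v=\sum_{j\geq1}v_j$. The tail $\sum_{j>i}v_j$ lies in the closed subspace $V_{n_i}$, on which $T_{n_i}$ vanishes. Thus
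\[
|T(v)|\geq|T_{n_i}(v)|=|T_{n_i}(v_1+\dots+v_i)|\geq i
\]
for every $i$, which is absurd.
\end{proof}

\section{Transcendence degree of Banach fields}

We now prove the one fact about residue fields that we need.

\begin{lem}\label{Baire}
Assume that $\chr K=0$, and let $L$ be a Banach $K$-algebra which is a field. If $L$ has finite transcendence degree over $K$, then $[L:K]<\infty$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence basis, where $r\geq0$. For $m\geq1$ let $Z_m$ be the set of $z\in L$ for which the family
\begin{equation}\label{Family}
\bigl(t_1^{i_1}\cdots t_r^{i_r}z^j\bigr)_{0\leq i_1,\dots,i_r,j\leq m}
\end{equation}
is linearly dependent over $K$. The sets $Z_m$ are closed, since linear independence is an open condition. They cover $L$, since $L$ is algebraic over $K(t_1,\dots,t_r)$. By Baire's theorem, some $Z_m$ has an interior point $z_0$.

We claim that $Z_m=L$. Fix $w\in L$ and take $z=z_0+cw$ with $c\in K$. The members of \eqref{Family} then lie in a finite-dimensional space that does not depend on $c$, and their coordinates in a basis of this space are polynomials in $c$. Linear dependence is expressed by the vanishing of minors, so it amounts to a system of polynomial equations in $c$. These equations hold for all sufficiently small $c$, hence for infinitely many $c$, hence for all $c$. In particular $z_0+w\in Z_m$, which proves the claim.

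If $r\geq1$, then for $z=t_1^{m+1}$ the family \eqref{Family} consists of distinct monomials in $t_1,\dots,t_r$, so $z\notin Z_m$. Therefore $r=0$, and the claim says that every element of $L$ has degree at most $m$ over $K$. By the primitive element theorem every finite subextension has degree at most $m$, and so $[L:K]\leq m$.
\end{proof}

\section{Construction of discontinuous operators}

This section proves (2)$\implies$(1) in Theorem \ref{Main2}. From now on $M$ and $N$ are finitely generated $A$-modules.

\begin{prop}\label{Construction}
Assume that $\chr K=0$ and that a maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$ satisfies $[A/\mm:K]=\infty$. Then there is a discontinuous differential operator $M\to N$ of order $\leq1$.
\end{prop}

\begin{proof}
Put $L=A/\mm$. By Section \ref{Algebra} there are an $A$-linear surjection $\pi:M\to L$ and an $A$-linear injection $\iota:L\to N$. By Lemma \ref{Baire} we can choose $x_1,x_2,\ldots\in M$ whose images $\pi(x_i)$ are algebraically independent over $K$. Multiplying the $x_i$ by small nonzero scalars, we may assume that $x_i\to0$. By Proposition \ref{Derivations} there is a $K$-linear derivation $\delta$ of $L$ with $\delta(\pi(x_i))=1$ for all $i$.

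Let $P=\iota\delta\pi$. For $a\in A$ with image $\bar a\in L$, the map $[P,a]:x\mapsto\iota(\delta(\bar a)\pi(x))$ is $A$-linear, so $P$ has order $\leq1$. It is discontinuous because $x_i\to0$ while $P(x_i)=\iota(1)\neq0$.
\end{proof}

\section{Proof of the continuity criterion}

This section proves (1)$\implies$(2) in Theorem \ref{Main2}. The characteristic of $K$ is arbitrary.

\begin{prop}\label{Criterion}
If some differential operator $M\to N$ is discontinuous, then there is a maximal ideal $\mm\in\Supp(M)\cap\Ass_A(N)$ with $[A/\mm:K]=\infty$.
\end{prop}

\begin{proof}
Let $P:M\to N$ be a discontinuous differential operator of least order $d$. By the closed graph theorem there is a sequence $x_i\to0$ with $P(x_i)\to y\neq0$. Every $[P,a]$ is continuous by the minimality of $d$, so
\begin{equation}\label{Limit}
P(ax_i)=aP(x_i)+[P,a](x_i)\longrightarrow ay\qquad\text{for all }a\in A.
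\end{equation}
Let $\mm$ be any maximal ideal containing $\Ann_A(y)$. By Proposition \ref{Krull}, some $s\in1+\mm$ annihilates $\bigcap_n\mm^nN$. Since $s\notin\mm$, we have $sy\neq0$. Write $P_n:M\to N/\mm^nN$ for the map induced by $P$. We claim that for every $k\geq0$,
\begin{equation}\label{Key}
\textit{if all the restrictions }P_n|_{\mm^kM}\textit{ are continuous, then }\mm^ksy=0.
\end{equation}
Indeed, for $a\in\mm^k$ the sequence $ax_i$ tends to $0$ in $\mm^kM$, so $P_n(ax_i)\to0$ for each $n$. By \eqref{Limit} this gives $ay\in\mm^nN$ for each $n$, and hence $say=0$.
\medskip

\noindent
\textit{Step 1. $\mm\in\Ass_A(N)$.} By Lemma \ref{Adic}, we may apply Lemma \ref{Hump} to $P$ and the closed subspaces $V_n=\mm^{n+d}M$ and $W_n=\mm^nN$. Together with \eqref{Key}, it shows that $\mm^ksy=0$ for some $k$. The least such $k$ is positive, and any nonzero element of $\mm^{k-1}sy$ has annihilator $\mm$.
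\medskip

\noindent
\textit{Step 2. $\mm\in\Supp(M)$ and $[A/\mm:K]=\infty$.} Since $sy\neq0$, the case $k=0$ of \eqref{Key} shows that some $P_n$ is discontinuous. By Lemma \ref{Adic} this map vanishes on the closed subspace $\mm^{n+d}M$, so $\dim_KM/\mm^{n+d}M=\infty$. In particular $M\neq\mm M$. Moreover $M/\mm^{n+d}M$ has a finite composition series with all factors isomorphic to $A/\mm$, so $[A/\mm:K]=\infty$.
\end{proof}

\noindent
This completes the proof of Theorems \ref{Main2} and \ref{Main1}.

\begin{rmk}
The implication (2)$\implies$(1) of Theorem \ref{Main1} needs only Step 2, so it does not depend on Lemma \ref{Hump}.
\end{rmk}

\section{Examples}

We close with two examples that show the roles of Lemmas \ref{Hump} and \ref{Baire}.

\begin{ex}[No finite-dimensional quotients]
Take $K=\QQ_p$ and $A=\CC_p\langle x\rangle$, as in \cite[Example 10.3]{Raczka}. Every residue field $A/\mm$ is $\CC_p$, so Step 2 excludes nothing, and there are discontinuous operators $A\to A/\mm$ for every $\mm$. However, no maximal ideal is associated to $A$. Step 1 therefore shows that all $\QQ_p$-linear differential operators $A\to A$ are continuous.
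\end{ex}

\begin{ex}[Inseparable extensions]
Only the last sentence of the proof of Lemma \ref{Baire} uses the characteristic. So in any characteristic, a Banach field of finite transcendence degree over $K$ is algebraic, and its elements have bounded degree. It need not be finite over $K$ (cf.\ \cite[Remark 7.3]{Raczka}), as a standard example shows. Let $F=\FF_p(u_1,u_2,\dots)$, $K=F^p(\!(x)\!)$ and $L=F(\!(x)\!)$. Then $L$ is complete and $L^p\subset K$, while comparing coefficients shows that the $u_i$ are linearly independent over $K$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABB}
K.~Ardakov and O.~Ben-Bassat.
\newblock Bounded linear endomorphisms of rigid analytic functions.
\newblock arXiv:1612.01924, 2016.

\bibitem{BK}
A.~Blaszczok and F.-V.~Kuhlmann.
\newblock Algebraic independence of elements in immediate extensions of valued fields.
\newblock {\em J. Algebra}, 425:179--214, 2015.

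\bibitem{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert.
\newblock {\em Non-Archimedean analysis}.
\newblock Springer-Verlag, Berlin, 1984.

\bibitem{JS}
N.~P. Jewell and A.~M. Sinclair.
\newblock Epimorphisms and derivations on $L^1(0,1)$ are continuous.
\newblock {\em Bull. London Math. Soc.}, 8(2):135--139, 1976.

\bibitem{Kaplansky}
I.~Kaplansky.
\newblock {\em Infinite abelian groups}.
\newblock University of Michigan Press, Ann Arbor, 1954.

\bibitem{Kedlaya}
K.~S. Kedlaya.
\newblock {\em $p$-adic differential equations}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{Lang}
S.~Lang.
\newblock {\em Algebra}, revised third edition.
\newblock Springer-Verlag, New York, 2002.

\bibitem{Matsumura}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge University Press, Cambridge, 1986.

\bibitem{Muller}
V.~M\"uller.
\newblock Kaplansky's theorem and Banach PI-algebras.
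\newblock {\em Pacific J. Math.}, 141(2):355--361, 1990.

\bibitem{Ptak}
V.~Pt\'ak.
\newblock A uniform boundedness theorem and mappings into spaces of operators.
\newblock {\em Studia Math.}, 31:425--431, 1968.

\bibitem{Raczka}
F.~R\k{a}czka.
\newblock Continuity of differential operators for nonarchimedean Banach algebras.
\newblock arXiv:2504.10209, 2025.

\bibitem{Schneider}
P.~Schneider.
\newblock {\em Nonarchimedean functional analysis}.
\newblock Springer-Verlag, Berlin, 2002.

\bibitem{Swartz}
C.~Swartz.
\newblock A uniform boundedness principle of Pt\'ak.
\newblock {\em Comment. Math. Univ. Carolin.}, 34(1):149--151, 1993.

\end{thebibliography}

\end{document}
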